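\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[linesnumbered,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{subproblem}[theorem]{Subproblem}
\newcommand{\OO}{\tilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\etal}{\emph{et al.}}

\title{Dynamic Shortest Paths in Unit-Disk Graphs in Truly Sublinear Time:\\
Caching the Wavefronts of Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hop distance between two vertices of a unit-disk graph on $n$ points can be found in near-linear time by breadth-first search. This is the decision procedure behind the reverse shortest path algorithms of Wang and Zhao, of Kaplan, Katz, Saban, and Sharir (ESA'23), and of Chan and Huang (SoCG'25). When points are inserted and deleted, connectivity can be maintained in polylogarithmic time, but for exact distances no polynomial improvement over searching from scratch was known. We give the first fully dynamic exact distance oracle for unit-disk graphs with truly sublinear bounds: every insertion, deletion, and distance query takes $O(n^{0.995})$ amortized time. The oracle is deterministic and makes no assumption on density or spread. The main new ingredient is a proof that, in dense regions, the wavefronts of different searches are locally nested almost everywhere, even if the searches have different sources and are separated by updates.
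\end{abstract}

\section{Introduction}

\emph{Breadth-first search} (BFS) in geometric intersection graphs is a basic subroutine of computational geometry. For a set $P$ of $n$ points in the plane, the \emph{unit-disk graph} $G(P)$ joins two points iff their Euclidean distance is at most $1$. Although $G(P)$ may have quadratically many edges, BFS in it takes only $O(n\log n)$ time~\cite{CJ15,CS16}.

In this paper we ask whether the whole search has to be repeated when the input changes slightly. A single insertion or deletion can alter almost every distance, and each query may bring a new source. For planar graphs, Fakcharoenphol and Rao~\cite{FR06} nevertheless showed 25 years ago that $\OO(n^{2/3})$ time per operation suffices.\footnote{The $\OO$ notation suppresses polylogarithmic factors. A bound is \emph{truly sublinear} if it is $O(n^{1-\varepsilon})$ for a constant $\varepsilon>0$. We work on the real RAM, with the floor function available for locating points in a grid.} To our knowledge, no truly sublinear bound was known for unit-disk graphs, even under insertions alone. We begin by reviewing the closest problems.

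\subparagraph*{Reverse shortest path.}
Given $s,t\in P$ and an integer $\lambda$, this problem asks for the smallest $r^*$ such that $s$ and $t$ are joined by a path of at most $\lambda$ links, each of length at most $r^*$. Wang and Zhao~\cite{WZ23} solved it in $\OO(n^{5/4})$ time, Kaplan \etal~\cite{KKSS23} in $n^{6/5+o(1)}$ time, and Chan and Huang~\cite{CH25} in $\OO(n^{9/8})$ time. For a fixed radius, the decision problem is a distance query in a unit-disk graph. Any dynamic solution to reverse shortest path must therefore solve the problem studied here.

\subparagraph*{Static distance oracles.}
Building on VC-dimension bounds of Chang, Gao, and Le~\cite{CGL24}, Chan \etal~\cite{CCGKLZ25} obtained an exact oracle for unit-disk graphs with polylogarithmic query time and about $n^{2-1/20}$ preprocessing time. Bae \etal~\cite{BOPY26} obtained an oracle with $\OO(n^{2-1/24})$ preprocessing time for general disk graphs. Rebuilding these structures is far more expensive than one BFS. For \emph{random} points and Euclidean edge weights, Karczmarz, Pawlewicz, and Sankowski~\cite{KPS21} achieved sublinear expected query time.

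\subparagraph*{Dynamic disk graphs.}
Connectivity can be maintained in polylogarithmic time for unit disks~\cite{CPR11,BKKKMRS}, and in truly sublinear time for arbitrary disks~\cite{CPR11,CH24}. Dynamic $(1+\varepsilon)$-spanners have also been studied~\cite{BHRVW26}. These structures discard most edges of the graph and do not determine exact hop distances.

\subsection{The Dense-Distance-Graph Technique}

The planar solution~\cite{FR06} has two parts, and neither carries over directly.

\begin{enumerate}
\item The graph is cut into small pieces with few boundary vertices, so that an update affects few pieces. A unit-disk graph need not have such a decomposition: all $n$ points may lie in a region of constant diameter.

\item Each piece is replaced by the table of distances between its boundary vertices. Crossing paths in a planar graph can exchange their tails, so the table decomposes into Monge matrices and can be searched without being read in full. When two paths cross in a unit-disk graph, in general only one of them can switch to the other without losing a hop, and the Monge property fails.
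\end{enumerate}

\subsection{New Results}

Our main result (Theorem~\ref{thm:main}) is a deterministic data structure that supports point insertions, point deletions, and exact distance queries between arbitrary pairs of vertices of $G(P)$, each in $O(n^{0.995})$ amortized time. It solves the dynamic decision problem for reverse shortest path at a fixed radius. For polynomial spread, it also gives a dynamic $(1+\varepsilon)$-approximation of $r^*$ that respects the hop bound exactly (Corollary~\ref{cor:rsp}). There are two ingredients.

\begin{enumerate}
\item For regions with few points, we define a substitute for the distance table in which any two rows overtake each other only $O(1)$ times. This is enough to search a $b\times b$ table in $\OO(b^{5/3})$ time (Section~\ref{sec:light}).

\item For regions with many points, we cut each BFS wavefront into short fragments and cache the effect of one BFS step on each fragment (Section~\ref{sec:heavy}). A priori, there are exponentially many possible fragments. We show that few distinct ones occur during a phase of operations. The argument looks at the phase \emph{in hindsight}, regarding every point that is inserted or deleted during the phase as an additional source. The algorithm never needs to know these points in advance, so deletions are no harder than insertions.
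\end{enumerate}

The two are combined in Section~\ref{sec:oracle}. The saving in the exponent is small, and we have not tried to optimize it. Our results do not improve the running time of the static exact reverse shortest path problem.

Several ideas are borrowed. Grid-based BFS with envelopes of unit circles is due to Chan and Skrepetos~\cite{CS16}, and a heavy/light distinction appears in~\cite{WZ23,CH25}. Lemma~\ref{lem:cross} is a form of the standard crossing property of disk graphs, which also underlies~\cite{CGL24}. Counting distance patterns in a static graph goes back to Li and Parter~\cite{LP19}, and the caching scheme is in the spirit of Gosper's simulation of cellular automata~\cite{Gosper84}.

\subparagraph*{Notation.}
We write $d(\cdot,\cdot)$ for hop distance in $G(P)$, and $N(X)$ for the union of the closed unit disks centered at the points of $X$. We fix a grid of half-open \emph{cells} of side $1/100$. A cell $C$ has center $o_C$, and $P_C:=P\cap C$ is a clique. If some entries of a sequence are red and some others are blue, its \emph{runs} are the maximal monochromatic stretches that remain after the uncolored entries are deleted.

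\section{Compressing a Square}
\label{sec:light}

In this section $P$ is static and $S$ is a half-open axis-parallel square that is a union of cells. The \emph{rim} of $S$ consists of the points of $P$ in cells within distance $1$ of $\partial S$. The rim points inside $S$ are called \emph{rows}. Let $m=|P\cap S|$, and let $b$ be the size of the rim.

\begin{subproblem}[Compression]
\label{prb:compress}
Compute a value $D[u,z]\in\{1,2,\ldots,\infty\}$ for each row $u$ and rim point $z$, such that:
\begin{enumerate}
\item[(a)] $D[u,z]$ is at least the distance from $u$ to $z$ in the unit-disk graph on $P\cap S$ and the rim;
\item[(b)] if $z\notin S$, and some $j$-edge path from $u$ to $z$ has all its other vertices in $S$, then $D[u,z]\le j$.
\end{enumerate}
Then support the following online process, called a \emph{sweep}. In round $k=0,1,\ldots$, we first report the rim points $z$ with $\min_u(\tau_u+D[u,z])=k$, the minimum being over the active rows. We may also report points whose minimum is smaller than $k$. The user then activates some inactive rows $u$, setting $\tau_u:=k$. We must always know the next round in which a report is due.
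\end{subproblem}

\subsection{The Distance Table}

Consider \emph{nodes} $v$, each with a position $x_v\in\R^2$ and a radius $\rho_v\ge0$. Call $v$ and $v'$ \emph{adjacent} if $\rho_v+|x_vx_{v'}|+\rho_{v'}\le1$. Ordinary points are nodes of radius $0$; in particular, a point is adjacent to itself. A \emph{timed walk} is a walk whose nodes carry consecutive integer times. We draw it with straight segments between the positions.

\begin{lemma}
\label{lem:cross}
Suppose that edges $pq$ and $p'q'$ of two timed walks meet in the drawing, where $p,q$ have times $i,i+1$ and $p',q'$ have times $i',i'+1$. If $i=i'$, then $p$ is adjacent to $q'$ or $p'$ is adjacent to $q$. If $i<i'$, then $p$ is adjacent to $p'$ or $q$ is adjacent to $q'$. In either case, a node of one walk is adjacent to a strictly later node of the other.
\end{lemma}
\begin{proof}
By the triangle inequality through a common point of the two segments, both $|x_px_{q'}|+|x_{p'}x_q|$ and $|x_px_{p'}|+|x_qx_{q'}|$ are at most $|x_px_q|+|x_{p'}x_{q'}|$. After adding the four radii, each sum is at most $2$.
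\end{proof}

For each edge $cz$ of $G(P)$ with $c\in S$ and $z\notin S$, create a node $e$, called a \emph{port}. Its position $x_e$ is a point where the segment $cz$ meets $\partial S$, and its radius is $\rho_e=|x_ez|$. Then $e$ is adjacent to $c$. We say that $e$ \emph{serves} every point within distance $\rho_e$ of $x_e$; this includes $z$. Let $W$ be the adjacency graph on $P\cap S$ and the at most $b^2$ ports. Its drawing lies in the closure of $S$.

Fix a side $\sigma$ of $S$, say a vertical one. The cells within distance $1$ of $\sigma$ form $O(1)$ vertical columns. The points in one such column, sorted by $y$-coordinate, form a \emph{list}. For a row $u$ and a point $z$ of the list lying in cell $C$, define
\begin{align*}
E[u,z]&=\min\{d_W(u,e): e\text{ is a port on $\sigma$ that serves } z\},\\
\mu[u,C]&=\min_{z'\in P_C}E[u,z'],\qquad\qquad D[u,z]=\min\{E[u,z],\ \mu[u,C]+1\}.
\end{align*}
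The four sides give $O(1)$ lists, which we handle separately. A point in several lists takes the smallest of its values.

\subparagraph*{Correctness.}
For (b), the last edge of the path has a port that serves $z$. For (a), take a walk in $W$ ending at a port that serves $z$. Replace the last node by $z$, and every other port by the outer endpoint of its edge. Each node moves by at most its radius, so we obtain a walk in the unit-disk graph. The term $\mu[u,C]+1$ is valid because $P_C$ is a clique.

\subparagraph*{Running time.}
Fix $u$. The nodes positioned in any one cell have only $O(1)$ distinct distances from $u$ in $W$, since each is adjacent to one of $O(1)$ cliques $P_C\subseteq S$. Run BFS in $W$ level by level. For every cell holding nodes of the current level, build their additively weighted Voronoi diagram~\cite{Fortune87}, and locate in it the unvisited nodes of the $O(1)$ nearby cells. Every node takes part $O(1)$ times. Next, group the ports on $\sigma$ by cell and level, and build the diagram of each group with weights $-\rho_e$. Then $E[u,z]$ is found by $O(1)$ point locations. Over all rows, the time is $\OO(b(m+b^2))$.

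\subsection{Two Rows Alternate Rarely}

\begin{lemma}
\label{lem:rows}
Fix a list, rows $u,u'$, and integers $\tau,\tau'$. Color a point $z$ red if $\tau+D[u,z]<\tau'+D[u',z]$, and blue if the opposite strict inequality holds. Then the list has $O(1)$ runs.
\end{lemma}
\begin{proof}
Color the ports on $\sigma$ in the same way, by comparing $\tau+d_W(u,e)$ with $\tau'+d_W(u',e)$. Take a shortest walk from $u$ to a red port, started at time $\tau$, and one from $u'$ to a blue port, started at time $\tau'$. Their drawings are disjoint. Otherwise, by Lemma~\ref{lem:cross}, one row could reach the other's port without arriving later. Two disjoint connected drawings in a square cannot join interleaved pairs of boundary points. Hence at most two \emph{dividing points} cut $\sigma$ into intervals, none of which has ports of both colors.

Consider a cell $C$ of the list, and put $\alpha=\tau+\mu[u,C]$ and $\alpha'=\tau'+\mu[u',C]$.
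\begin{itemize}
\item Case 1: $\alpha<\alpha'$ (the case $\alpha>\alpha'$ is symmetric). Then $C$ has no blue point, because $\tau+D[u,z]\le\alpha+1\le\alpha'$ throughout $C$. The port attaining $\alpha$ is red.

\item Case 2: $\alpha=\alpha'$. If this value is infinite, no point of $C$ is colored. Otherwise, a red point $z$ satisfies $\tau+E[u,z]=\alpha<\tau'+E[u',z]$. So the port $e$ attaining $E[u,z]$ is red and serves no blue point of $C$. Likewise, a blue point $z'$ is served by a blue port $e'$ that serves no red point of $C$. Now
\[
p\mapsto (|px_e|^2-\rho_e^2)-(|px_{e'}|^2-\rho_{e'}^2)
\]
is an affine function of $y(p)$ alone, with slope $2(y(x_{e'})-y(x_e))$. It is negative at $z$ and positive at $z'$. Thus $z,z'$ appear in the same vertical order as $e,e'$, and so $C$ has at most three runs.
\end{itemize}
In both cases, if $C$ contains a point of some color, then a port of that color lies within distance $1$ of $C$. A cell at distance more than $1$ from the dividing points is within distance $1$ of only one of the intervals of $\sigma$, and can use only that interval's color. Such cells contribute at most three runs in total. Each of the $O(1)$ other cells adds $O(1)$ runs.
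\end{proof}

\subsection{Sweeping in Batches}

Fix a list. In $\OO(b^3)$ time, we build a range-minimum tree over each array $D[u,\cdot]$ and over each difference $D[u,\cdot]-D[u',\cdot]$, with $\infty-\infty:=\infty$. Given two active rows, we can then find the next red or blue entry after any position in $O(\log b)$ time. By Lemma~\ref{lem:rows}, in $\OO(1)$ time we can find $O(1)$ \emph{cuts} of the list, such that between consecutive cuts one of the two rows is everywhere at least as good as the other.

During a sweep, group the rows into batches of $h$, in order of activation. Each batch reports each point of the list at most once, in the round given by the minimum over that batch. The cuts of all pairs of rows in the batch split the list into $O(h^2)$ intervals. Each interval has an \emph{owner}, a row that attains the batch minimum throughout the interval. As in~\cite{FR06}, we keep the maximal stretches of unreported points within each interval in a heap, keyed by the owner's smallest value on the stretch. A report splits one stretch and takes $\OO(1)$ time.

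When a row $u$ joins the batch in round $k$, we insert its $O(h)$ cuts and compare $u$ with the owner of every interval. We make $u$ the owner if it is strictly better somewhere in the interval. If the interval contains a reported point, the owner's value there is at most $k$, while that of $u$ exceeds $k$, so the owner stays. Ownership therefore changes only on intervals that consist of a single stretch, and the activation takes $\OO(h^2)$ time. The whole sweep takes $\OO(bh^2+b^2/h)$ time. We set $h=\lceil b^{1/3}\rceil$.

\begin{theorem}
\label{thm:compress}
Subproblem~\ref{prb:compress} can be solved with $\OO(b(m+b^2))$ preprocessing time and $\OO(b^{5/3})$ time per sweep.
\end{theorem}

\section{Caching Wavefronts}
\label{sec:heavy}

We now turn to dense regions. Consider two cells $A$ and $B$. If $|o_Ao_B|\le0.98$, all points of $A$ are adjacent to all points of $B$. If $|o_Ao_B|>1.02$, none are. In the remaining case we call the pair $(A,B)$ \emph{partial}.

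\begin{subproblem}[Advancing a wavefront]
\label{prb:step}
Given a partial pair $(A,B)$ and a set $X\subseteq P_A$, compute $N(X)\cap P_B$.
\end{subproblem}

We want to do this in sublinear time, so both the input and the output must be encoded.

\subsection{Directions and Codes}

Fix the $72$ \emph{directions} at multiples of $5^\circ$. When working with a direction $w$, we rotate the plane so that $w$ points up, and write $\xi_w$ for the horizontal coordinate. Call $w$ \emph{admissible} for a partial pair $(A,B)$ if it makes an angle of at most $50^\circ$ with $o_B-o_A$. By bisecting the smaller angle between two lines and rounding, we see:
\begin{equation}
\label{eq:dir}
\parbox{0.85\linewidth}{for any partial pairs $(Z,A)$ and $(A,B)$, there is a direction $w'$ admissible for $(Z,A)$ such that $w'$ or $-w'$ is admissible for $(A,B)$.}
\end{equation}

Let $w$ be admissible for $(A,B)$. Let $\Box$ be the upright square of side $0.02$ centered at $o_B$; it contains $B$ in its interior. Let $I$ be its horizontal range, and let $\theta$ be the signed angle from $w$ to $o_B-o_A$. For $a\in A$ and $\xi\in I$,
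\[
|\xi-\xi_w(a)-\sin\theta|\ \le\ 0.033\ <\ \sin54^\circ-\sin50^\circ .
\]
So the upper unit semicircle around $a$ is the graph of a function $\gamma_a$ on $I$, and its radii over $I$ are within $4^\circ$ of $o_B-o_A$. All of $\Box$ is higher than $a$. Hence a point of $\Box$ is within distance $1$ of $a$ iff it is on or below $\gamma_a$.

The \emph{winner} of a nonempty set $X\subseteq P_A$ at $\xi\in I$ is the point $a\in X$ maximizing $\gamma_a(\xi)$, with ties going to the larger $\xi_w(a)$.

\begin{lemma}
\label{lem:winner}
If $a\ne a'$ are the winners of $X$ at $\xi<\xi'$, then $\xi_{w'}(a)<\xi_{w'}(a')$ for every direction $w'$ admissible for $(A,B)$.
\end{lemma}
\begin{proof}
The arcs $\gamma_a$ and $\gamma_{a'}$ meet at a point $y$ over $[\xi,\xi']$. They are distinct translates of one strictly concave function, which gives the claim for $w'=w$. The unit vectors $y-a$ and $y-a'$ are within $54^\circ$ of every admissible $w'$. So their order by $\xi_{w'}$ is their angular order, which does not depend on $w'$. Their difference is $a'-a$.
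\end{proof}

Let $K$ be a parameter. For each cell $C$ and direction $w$, sort $P_C$ by $\xi_w$. Cut it into \emph{slices} of at most $K$ consecutive points, and group these into \emph{slabs} of at most $K$ consecutive slices.

Each slice has a dictionary that assigns an integer \emph{name} to each subset of the slice encountered so far. Translating between a subset and its name takes $\OO(K)$ time. The \emph{$w$-code} of a set $Y\subseteq P_C$ is the sequence of names of its intersections with the slices. Each slice also stores the arrangement of the unit circles around its points, with a name for every vertex, edge, and face. This takes $\OO(K^3)$ time to build, and gives the name of the intersection of the slice with any unit disk in $O(\log K)$ time.

A nonempty intersection of a coded set with a slab is an \emph{atom}. Each slab has a dictionary of the atoms seen so far, keyed by their at most $K$ names. For a new atom in a cell $A$, we compute the upper envelope of its arcs for each of the $O(1)$ partial pairs $(A,B)$ and admissible directions. Afterwards its winner at any $\xi$ can be found by binary search.

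\subsection{Advancing a Coded Set}

\begin{lemma}
\label{lem:step}
Let $w$ be admissible for $(A,B)$. Suppose that $X$ is given either as a list of $g$ points, or by a $w'$-code with $g$ slabs, where $w'$ or $-w'$ is admissible for $(A,B)$. Then the $w$-code of $N(X)\cap P_B$ can be computed in $\OO(gK+\nu)$ time, where $\nu$ is the number of slices of $B$, plus a one-time charge of $\OO(K^3)$ for each distinct atom.
\end{lemma}
\begin{proof}
Divide $X$ into at most $g$ ordered \emph{groups}: its atoms, or its single points sorted by $\xi_w$. By Lemma~\ref{lem:winner}, the group containing the winner moves monotonically with $\xi$. So the winners at any $j$ sorted positions can be found in $\OO(j+g)$ time, by scanning all groups at the middle position and recursing on both sides~\cite{AKMSW87}. Do this for the first and last point of every slice of $B$. There are three kinds of slices.
\begin{itemize}
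\item Case 1: the two winners are the same point $a$. Then $a$ wins throughout the slice, and locating $a$ in the slice's arrangement gives the name.

\item Case 2: they are different points of one atom. Then this atom wins throughout the slice, so the answer depends only on the pair (atom, slice). We look up this pair in a cache. On a miss, we compute the answer in $\OO(K)$ time. For a given $B$ and $w$, the winner of an atom changes inside fewer than $K^2$ slices. Thus all the misses of one atom cost $\OO(K^3)$.

\item Case 3: they belong to different groups. There are fewer than $g$ such slices. We find the winners at all of their points by a second search, in $\OO(gK)$ time, and look up the resulting subsets.\qedhere
\end{itemize}
\end{proof}

We form the union of two $w$-codes slice by slice, again with a cache. This costs $\OO(1)$ per slice, plus $\OO(K)$ whenever a slice sees a new pair of names.

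\subsection{Wavefronts Are Nested Almost Everywhere}

Caching helps only if few distinct subsets occur. We now prove that this is so.

Consider a \emph{phase} of at most $Q$ updates and queries. Call a point \emph{stable} if it belongs to $P$ throughout the phase. Fix a partial pair $(A,B)$, an admissible direction $w$, and a region $\Z\subseteq\R^2$. A \emph{probe} consists of a query of the phase, with source $s$, and an integer $k\ge0$ such that $d(s,x)>k$ for all $x\in P_B$ at the time of the query. The \emph{trace} of the probe is the set of stable points $x\in B$ for which the graph at that time has a walk
\begin{equation}
\label{eq:walk}
s=v_0,\ v_1,\ \ldots,\ v_{k+1}=x
\qquad\text{with $v_k\in A$, and with $v_{k-1}\in\Z$ if $k\ge1$.}
\end{equation}
Every such walk is a shortest path.

\begin{lemma}[Nesting]
\label{lem:nest}
Take $O(Q)$ probes, and any collection of disjoint intervals of the stable points of $B$ in $\xi_w$-order. On all but $O(Q^4)$ of these intervals, the traces of the probes form a chain under inclusion.
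\end{lemma}
\begin{proof}
Fix a probe, and let $f$ be its source or an unstable point. The \emph{basic set} of $f$ consists of the points $x$ that have a walk~\eqref{eq:walk} through $f$ on which all vertices after $f$ are stable. The part of the walk from $f$ onward is a \emph{tail} of $x$. We time the walk so that $x$ has time $0$. Then $f$ has the same time in all its tails.

Every trace is the union of its at most $Q+1$ basic sets, so there are $O(Q^2)$ basic sets in all. Take two of them, $Y$ and $Y'$, with origins $f$ and $f'$. Color $Y\setminus Y'$ red and $Y'\setminus Y$ blue. We claim that there are $O(1)$ runs in $\xi_w$-order. The claim implies the lemma: only $O(1)$ intervals contain both colors, and there are $O(Q^4)$ pairs. On every remaining interval the basic sets form a chain, and hence so do their unions.

Give each tail of a colored point the color of that point. We use two facts.
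\begin{enumerate}
\item[(i)] \emph{No vertex $v$ of a tail is adjacent to a strictly later, non-initial vertex $v'$ of a tail of the other color.} Say $v$ is on a red tail. Follow the red walk from its source to $v$, step to $v'$, and follow the blue tail to its end $x'$. All vertices from $v'$ onward are stable, so this walk exists in the graph of the red probe. It has at most $k+1$ edges, and hence exactly $k+1$, by the definition of a probe. So every vertex has kept its time, and the conditions in~\eqref{eq:walk} hold. Thus $x'\in Y$, a contradiction.

\item[(ii)] \emph{A tail vertex of negative time is at distance more than $0.9$ from $o_B$.} At time $-1$ it lies in $A$. At an earlier time it would otherwise be adjacent to the end of the tail, which would shorten a shortest path.
\end{enumerate}

Let $\tau$ be the time of $f'$. By symmetry, assume that $f$ has time at most $\tau$. Lemma~\ref{lem:cross} and (i) give:
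\begin{enumerate}
\item[(iii)] \emph{If a red edge meets a blue edge, then the blue edge starts at $f'$, and the red edge starts before time $\tau$.}
\end{enumerate}
The exception arises because $f'$ may be absent from the graph of the red probe. We get around it as follows.

The second vertices of blue tails lie in $O(1)$ cells. So if the number of runs exceeds a suitable constant, there are points $x_1,x_2,x_3,x_4$, in this order, such that $x_1,x_3$ are red, $x_2,x_4$ are blue, and tails of $x_2,x_4$ have their second vertices $q_2,q_4$ in a common cell. Fix these two tails and one tail for each of $x_1,x_3$. Call the segment $q_2q_4$ the \emph{base}, and let $T$ be the triangle $f'q_2q_4$.

\emph{The red tails avoid the base.} Since $T$ has diameter at most $1$, a red vertex $v\in T$ would be adjacent to both $f'$ and $q_2$. If $v$ has time at most $\tau$, then $v$ and $q_2$ violate~(i). Otherwise $v$ is non-initial, and $f'$ and $v$ violate~(i). So $T$ contains no red vertex. A red edge that meets the base must therefore also meet $f'q_2$ or $f'q_4$. By~(iii), both its endpoints have time at most $\tau$. But one of them is within distance $1/2$ of the base, and so is adjacent to $q_2$. This again violates~(i).

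From each $x_i$, draw a vertical \emph{stem} up to the top side of $\Box$.

\emph{A stem avoids the tails of the other color, and a red stem avoids the base.} Suppose that the stem of $x_i$ meets one of them at a point $y$. By~(ii), a segment of length at most $1$ between two vertices of negative time stays at distance more than $0.4$ from $o_B$. So either $y$ is on the last edge of a tail, or $y$ is on the base and $\tau=-1$. In both cases $y$ is within distance $1$ of a vertex $a\in A$ of time $-1$ on a tail of the other color. Since $x_i$ is vertically below $y$ in $\Box$, it too is adjacent to $a$, contrary to~(i). Stems of different colors are also disjoint, as otherwise one would contain the foot of the other.

Form a red drawing from the two red tails and their stems. Form a blue drawing from the two blue tails without their first edges, the base, and the two blue stems. These drawings are connected and disjoint. By~(ii), both avoid the interior of the copy of $\Box$ placed directly on top of $\Box$. Yet they touch its bottom side at four points of alternating colors. This contradicts the Jordan curve theorem and proves the claim.
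\end{proof}

\section{The Dynamic Distance Oracle}
\label{sec:oracle}

We divide the operations into \emph{epochs} of $L$ operations, and each epoch into phases of $Q$ operations. Let $n=|P|$ at the start of the epoch; we may assume that $n$ exceeds a large constant. Set
\[
K=\lceil n^{1/199}\rceil,\qquad Q=K^4,\qquad \ell=K^{45},\qquad \beta=K^{66},\qquad L=K^{88},\qquad M=K^{110}.
\]
We will achieve $\OO(n/K)$ amortized time per operation.

\subsection{Heavy vs.\ Light Squares}

At the start of an epoch, lay a grid of $\ell\times\ell$ \emph{squares} over the cells. A cell within distance $2$ of a line of this grid is a \emph{border} cell. As in the shifting technique~\cite{HM85}, each point is in a border cell for only $O(1)$ of the offsets $(j,j)$ with $0\le j<\ell$. We choose the best offset. Border cells then hold $O(n/\ell)$ points, and the rim sizes $b_S$ of the nonempty squares sum to $O(n/\ell)$.

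A square is \emph{heavy} if it has more than $M$ points at the start of the epoch, and \emph{light} otherwise. The heavy squares have $O(\ell^2n/M)=O(n/K^{20})$ cells in total.

\subparagraph*{Light squares.}
We apply Theorem~\ref{thm:compress} to every nonempty light square with $b_S\le\beta$, and call it \emph{compressed}. This takes $\OO((n/\ell)(M+\beta^2))=\OO(nK^{87})$ time, which is $\OO(n/K)$ per operation of the epoch. A square stops being compressed once an update occurs in it, or in a cell within distance $1$ of its boundary. During a query $(s,t)$, the squares containing $s$ and $t$ also count as uncompressed. The number of points in uncompressed light squares is then always
\[
O\!\left(\frac{Mn}{\ell\beta}+ML\right)=O(n/K).
\]

\subparagraph*{Heavy squares.}
At the start of each phase, we build slices and slabs with fresh dictionaries for all cells of heavy squares, making them as full as possible. This takes $\OO(nK^2)$ time. An update adds a point to, or removes it from, one slice for each direction. We split any slice or slab that becomes too large, drop empty ones, and rebuild the affected slabs from scratch, in $\OO(K^4)$ time. At all times there are $O(n/K)$ slices and $O(n/K^2)$ slabs.

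\subsection{Answering a Query}

A non-border cell is \emph{hidden} if its square is compressed, and \emph{coded} if its square is heavy. All other cells are \emph{explicit}. They hold $O(n/K)$ points in total, including all rim points.

We follow the cell-by-cell BFS of Chan and Skrepetos~\cite{CS16}, and run one sweep for each compressed square alongside it; see Algorithm~\ref{alg:query}. An \emph{offer} to a cell for time $k$ is a set of its points known to be reachable within $k$ hops. In coded cells the labels are kept implicitly, by storing the offers.

\begin{algorithm}[ht]
\caption{Computing $d(s,t)$}
\label{alg:query}
Offer $\{s\}$ to the cell of $s$ for time $0$\;
\For{$k=0,1,2,\ldots$, skipping idle rounds, until nothing is pending}{
  Offer each point reported by a sweep in round $k$ to its cell, for time $k$\;
  \ForEach{unsettled cell $C$ with a nonempty offer for time $k$}{
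    Settle $C$: label the points in these offers $k$, and its other points $k+1$\;
  }
  Activate every row with label $k$\;
  \ForEach{cell $A$ settled in round $k-1$ or $k$}{
    Let $X_A$ be the set of points of $A$ with label at most $k$\;
    \ForEach{unsettled, non-hidden cell $B$ with $|o_Ao_B|\le1.02$}{
      Offer $N(X_A)\cap P_B$ to $B$ for time $k+1$\label{ln:offer}\;
    }
  }
}
\Return the label of $t$, or $\infty$ if it has none\;
\end{algorithm}

\subparagraph*{Correctness.}
Let $G'$ be the unit-disk graph on the points of non-hidden cells, together with an arc $u\to z$ of length $D[u,z]$ for each table entry of each compressed square. Cells are cliques and all arc lengths are positive. By induction on $k$, the labels are therefore the distances from $s$ in $G'$. By property~(a) of Subproblem~\ref{prb:compress}, they are never smaller than the distances in $G(P)$.

Conversely, take a shortest path in $G(P)$ from $s$ to a point outside the compressed squares. Each maximal subpath inside one compressed square starts at a row $u$ and is followed by a vertex $z$ outside that square. By property~(b), we can replace the portion from $u$ to $z$ by an arc that is no longer. The remaining edges are in $G'$. Hence labels equal true distances outside the compressed squares. This covers $t$ and all points of heavy squares.

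\subparagraph*{Implementation of line~\ref{ln:offer}.}
If $|o_Ao_B|\le0.98$, the offer is all of $P_B$, and we record it by a flag. Otherwise $(A,B)$ is partial. If both cells are explicit, we locate the points of $B$ in the Voronoi diagram of $X_A$.

In the remaining case one of the two cells is coded, so both lie in the same heavy square. We compute the $w$-code of the offer for every admissible $w$, and decode one of them if $B$ is explicit. There are three possibilities.
\begin{itemize}
\item If $A$ is explicit or $k=0$, then $X_A$ is available as a list, and we apply Lemma~\ref{lem:step}.

\item If $A$ was settled in round $k-1$, or was settled by a flagged offer, then $X_A=P_A$. We apply Lemma~\ref{lem:step} to the code of the whole cell.

\item Otherwise $X_A=Y_1\cup\cdots\cup Y_c$. Here $Z_1,\ldots,Z_c$ are the $O(1)$ cells forming a partial pair with $A$, in a fixed order, and $Y_i$ is the offer from $Z_i$ for time $k$ (empty if none was made). By~\eqref{eq:dir}, each $Y_i$ is available in a code to which Lemma~\ref{lem:step} applies. We compute the codes of the sets $N(Y_i)\cap P_B$ and unite them one by one.
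\end{itemize}

\subparagraph*{Running time without cache misses.}
The sweeps take $\OO(\sum_S b_S^{5/3})=\OO(\beta^{2/3}n/\ell)=\OO(n/K)$ time. Each cell takes part in $O(1)$ executions of line~\ref{ln:offer}, so the work between explicit cells is $\OO(n/K)$. The calls to Lemma~\ref{lem:step} and the unions cost $\OO(1)$ per slice, $\OO(K)$ per slab, and $\OO(K)$ per point given in a list. Apart from $s$, the listed points lie in border cells, so there are $O(n/\ell+L)$ of them. The total is $\OO(n/K)$ per query.

\subsection{Counting Cache Misses}

Fix a phase. We first check that Lemma~\ref{lem:nest} applies to every set that we encode. In line~\ref{ln:offer} the cell $B$ is unsettled, and labels in heavy squares are true distances. So the current query and $k$ form a probe. In the third possibility above, $Y_i$ consists of the points of $A$ that have a neighbor $z\in P_{Z_i}$ with $d(s,z)=k-1$. Therefore, when restricted to stable points,
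\begin{itemize}
\item the offer $N(X_A)\cap P_B$ is the trace for $\Z=\R^2$;
\item the set $N(Y_i)\cap P_B$ is the trace for $\Z=Z_i$;
\item the union of the first $i$ of these sets is the trace for $\Z=Z_1\cup\cdots\cup Z_i$.
\end{itemize}
For a given cell $B$ and direction $w$, there are only $O(1)$ choices of $(A,\Z)$, and each occurs with at most $2Q$ probes.

Call a slab \emph{good} if no update of the phase touches it, and for every choice of $(A,\Z)$ the traces form a chain on it. An untouched slab is an interval of stable points. By Lemma~\ref{lem:nest}, the number of slabs that are not good is at any moment
\[
O\!\left(Q+Q^4\cdot\frac{n}{K^{20}}\right)=O(n/K^4).
\]
In one query, such a slab produces $O(1)$ new atoms and $O(K)$ misses in its slices. This includes the Case~2 misses of Lemma~\ref{lem:step} that recur because a slice was rebuilt. The cost is $\OO(K^3)$ per slab, and $\OO(n/K)$ per query overall.

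A chain of subsets of a $j$-element set has at most $j+1$ members. So over the \emph{entire phase}, a good slab sees $O(K^2)$ distinct atoms, and each of its slices sees $O(K^2)$ distinct pairs of names in unions. Its misses thus cost $\OO(K^2\cdot K^3+K\cdot K^2\cdot K)=\OO(K^5)$. Summing over the $O(n/K^2)$ slabs gives $\OO(nK^3)$ per phase. This dominates the cost of starting the phase, and is $\OO(n/K)$ per operation because $Q=K^4$.

\begin{theorem}
\label{thm:main}
There is a deterministic data structure for a set $P$ of at most $n$ points in the plane that supports insertions, deletions, and exact distance queries in the unweighted unit-disk graph $G(P)$, each in $\OO(n^{198/199})=O(n^{0.995})$ amortized time. The preprocessing time and the space are $O(n^{1.44})$.
\end{theorem}
\begin{proof}
An operation costs $\OO(n/K)$, apart from $\OO(nK^3)$ per phase and $\OO(nK^{87})$ per epoch. We charge the latter two costs to the operations of the preceding phase or epoch, during which $|P|$ changes by at most a constant factor. For the first phase and the first epoch, we charge them to the preprocessing. Finally, $\OO(nK^{87})=O(n^{1.44})$, and this also bounds the space.
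\end{proof}

\begin{corollary}
\label{cor:rsp}
Let $0<\varepsilon\le1$ and $\Phi\ge2$, and suppose that the Euclidean distances between points of $P$ always lie in $[1,\Phi]$. Then we can support insertions, deletions, and the following queries in $O(\varepsilon^{-1}n^{0.995}\log\Phi)$ amortized time each: given $s\ne t$ and $\lambda\ge1$, return a value $r$ with $r^*\le r<(1+\varepsilon)r^*$, where $r^*$ is the optimum of the reverse shortest path problem.
\end{corollary}
\begin{proof}
Keep one scaled copy of the oracle for each radius $(1+\varepsilon)^i$ with $0\le i\le\lceil\log_{1+\varepsilon}\Phi\rceil$. Return the smallest of these radii at which the distance from $s$ to $t$ is at most $\lambda$.
\end{proof}

\end{document}
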